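\documentclass{amsart}

\usepackage{amssymb,amsmath,booktabs,parskip}
\usepackage{hyperref}

\newcommand{\PP}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\Gal}{\mathop{\rm Gal}\nolimits}
\newcommand{\NS}{\mathop{\rm NS}\nolimits}
\def\NeS{N\'eron--Severi}
\def\MoW{Mordell--Weil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Rank $17$ from three sections]
{An elliptic K3 surface of \MoW\ rank~$17$ over $\Q(t)$
from three sections and the Golay code}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elkies proved that the largest \MoW\ rank over $\Q(t)$ of an elliptic
K3 surface is~$17$. His example is certified by a machine computation
with seventeen sections and about $2000$ digits of data.
We give a proof that can be checked by hand.
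Six polynomial identities of degree at most~$3$ produce an elliptic
K3 surface with a $4$-torsion section and three independent sections.
Two $3\times3$ determinants, one of heights and one formed from
three words of the Golay code, then show that this surface has
another elliptic fibration of rank~$17$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{E26} Elkies proved the following result, which he had
announced in~\cite{E07}. Our purpose is to give a simpler proof.

\begin{theorem}
\label{thm:main}
Some K3 surface $\XX/\Q$ has an elliptic fibration $t:\XX\to\PP^1$
of \MoW\ rank~$17$ over $\Q(t)$. No elliptic K3 surface over~$\Q$
has larger rank over $\Q(t)$.
\end{theorem}

The proof in \cite{E26} lists a Weierstrass equation and the
$x$-coordinates of $17$ sections, about $2000$ digits in all.
To verify it one extracts $17$ square roots of polynomials of
degree~$12$, checks from a discriminant of degree~$24$ that no fiber is
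reducible, and computes $136$ height pairings and a $17\times17$ determinant.
The notes \cite{E07} outline another route, which requires an equation
for a Shimura curve of genus~$2$, its interpretation over~$\Q$ as a
moduli space of K3 surfaces, and a rational point that is not~CM.

The \NeS\ lattice of a K3 surface can be computed from any one of its
elliptic fibrations. We choose a fibration with a point of order~$4$.
Its fiber components and zero section already span a lattice of
rank~$16$, so only three more sections are needed, and its discriminant
comes in factored form. Our data are fourteen linear forms with $114$
digits in all. Apart from six identities among these forms, all
polynomial arithmetic is done modulo $29$ or~$67$.
Nikulin's uniqueness theorem for indefinite lattices then takes us
to the fibration of rank~$17$. We never need its Weierstrass equation;
for that equation, and for its applications to fibers and base changes
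of higher rank, see~\cite{E26}.

Several of the ideas are borrowed. We found the data by starting from
Elkies's rational point on the Shimura curve of level $6\cdot79$
\cite{E07}, so the choice of the discriminant $948$ is his,
although the proof uses neither that curve nor any formula of~\cite{E26}.
He also used fibrations with $4$-torsion in \cite{E07}, on the surface
of discriminant~$-163$. Finding fibrations by slicing Niemeier lattices
is the method of Kneser and Nishiyama \cite{Nishiyama}, likewise used
in~\cite{E07}. The idea of bounding the Picard number of a K3 surface by
means of a large Galois image appears in \cite{Ellenberg}; in our case it
comes down to the Galois group of one quartic.

Section~\ref{s:X} constructs $\XX$ and finds its \NeS\ lattice.
Section~\ref{s:17} produces the fibration of rank~$17$.
The upper bound in Theorem~\ref{thm:main} is an earlier result of Elkies,
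quoted without proof in \cite{E26}; for completeness we end by
deducing it from the classification in~\cite{Schuett}.

\section{A K3 surface of \NeS\ rank $19$ over $\Q$}
\label{s:X}

We write $\NS(\XX)$ for the \NeS\ lattice over~$\Qbar$.
Call an even lattice $M$ {\em admissible} if its rank is odd,
$|\det M|=948=4\cdot3\cdot79$, and for $p=3$ and $p=79$ the lattice
$M\otimes\Z_p$ is the orthogonal sum of a unimodular lattice
and~$\langle p\rangle$.

\begin{theorem}
\label{thm:X}
There is a K3 surface $\XX/\Q$ such that $\NS(\XX)$ is admissible
of rank~$19$ and is generated by curves defined over~$\Q$.
\end{theorem}

\subsection{Fibrations with a point of order $4$.}
\label{ss:family}
We regard polynomials in $z$ as binary forms in $(z:1)$.
Let $a,b$ be forms over~$\Q$ of degrees $2,4$, put $c=a^2-16b$,
and assume that $abc$ is squarefree. The curve
\begin{equation}
\label{eq:E}
E_{a,b}:\quad y^2=x\bigl((x-4b)^2+a^2x\bigr)
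\end{equation}
has the point $T=(4b,4ab)$ of order~$4$, and has
$\Delta=2^{12}a^2b^4c$ and $c_4=16(a^2c+16b^2)$.
Hence its minimal model $\XX_{a,b}$ is a K3 surface, with fibers of type
$I_4$, $I_2$, $I_1$ at the zeros of $b$, $a$, $c$ respectively.
The {\em trivial lattice}, spanned by the zero section $O$ and the
fiber components, has rank~$16$ and determinant $-4^4\,2^2$.
The quotient of $\NS(\XX_{a,b})$ by it is $E_{a,b}(\Qbar(z))$
\cite[Theorem~1.3]{Shioda}.

In the coordinates $u=-4b/x$ and $v=(ax-y)/(ax+y)$ the curve becomes
\begin{equation}
\label{eq:uv}
b\,(u+1)^2(v+1)^2=a^2uv,
\end{equation}
a variant of Edwards's normal form \cite{Edwards}.
Negation is $(u,v)\mapsto(u,1/v)$.
Over $a\ne0$, equation (\ref{eq:uv}) defines a smooth, relatively minimal
surface in $(\PP^1)^3$, which therefore agrees there with $\XX_{a,b}$.
So each $I_4$ fiber is the square with sides
\[
u=0,\qquad v=0,\qquad u=\infty,\qquad v=\infty,
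\]
which we number $0,1,2,3$; side $k$ meets $kT$.
At a zero of~$a$, a section meets the non-identity component
(number~$1$) exactly when it passes through the node $x=4b$,
that is, when $u=-1$.
The map $u:\XX_{a,b}\to\PP^1$ is a morphism, by (\ref{eq:uv}) where
$a\neq0$ and by (\ref{eq:E}) where $b\ne0$. So is~$v$, because the
birational map $(u,v)\mapsto(v,u)$ of a K3 surface is an automorphism.

\subsection{The surface and its three sections.}
Define fourteen linear forms, given here in GP/PARI syntax;
the form $l_4$ vanishes at $z=\infty$.
\begin{verbatim}
  l1 = 24 - 155*z;         l2 = 2785 + 103*z;
  l3 = 83711 - 579339*z;   l4 = 1;
  m1 = 13755 - 87616*z;    m2 = 659 - 16*z;
  f1 = 1453 - 9477*z;      f2 = 155 - 999*z;
  g1 = 29107 + 50912*z;    g2 = 69795 - 203016*z;
  h0 = 120767 + 3992*z;    h1 = 64724 - 249001*z;
  h2 = 319591 - 283859*z;  h3 = 3557 - 124*z;
\end{verbatim}
No two are proportional, even modulo~$67$, where their zeros are, in order,
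\[
-18,\ 25,\ 24,\ \infty,\ -1,\ -30,\ 6,\ 30,\ 12,\ 8,\ -6,\ 7,\ 10,\ -14 .
\]
We take
\[
a=m_1m_2,\qquad b=832\,l_1l_2l_3l_4 .
\]
The quartic $c=a^2-16b$ has these factorizations into irreducibles:
\begin{align*}
c&\equiv 24\,(z^2+z+26)(z^2+12z+23) \pmod{67},\\
c&\equiv 16\,(z+15)(z^3-2z^2+12z+17) \pmod{29}.
\end{align*}
Thus $c$ is irreducible over~$\Q$, and its Galois group contains a
$3$-cycle and hence the alternating group ${\mathfrak A}_4$.
In particular $abc$ is squarefree. Let $E=E_{a,b}$ and $\XX=\XX_{a,b}$.

Multiplying out verifies the six identities
\begin{align}
f_1^2-l_1l_3&=m_2f_2, &
832f_2^2-l_2l_4&=m_1f_1, \label{eq:1}\\
43^2a-16\cdot109^2\,l_3l_4&=g_1^2, &
109^2a-832\cdot43^2\,l_1l_2&=g_2^2, \label{eq:2}\\
l_1h_0^2+4l_4h_2^2&=5m_2h_1h_3, &
16l_2h_1^2+325l_3h_3^2&=m_1h_0h_2. \label{eq:3}
\end{align}
Put $r=g_1/43$ and $s=g_2/109$, so that (\ref{eq:2}) gives
$(a-r^2)(a-s^2)=16b$. Define $P_i=(u_i,v_i)$ by
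\begin{gather*}
P_1=\left(-\frac{l_1l_3}{f_1^2},\ -\frac{l_2l_4}{832f_2^2}\right),\qquad
P_2=\left(-\frac{r^2(a-s^2)}{s^2(a-r^2)},\ -\frac{(r+s)^2}{(r-s)^2}\right),\\
P_3=\left(\frac{l_1h_0^2}{4l_4h_2^2},\ \frac{16l_2h_1^2}{325l_3h_3^2}\right).
\end{gather*}
By (\ref{eq:1}) and (\ref{eq:3}), the three pairs $(u_i+1,v_i+1)$ are
\[
\left(\frac{m_2f_2}{f_1^2},\frac{m_1f_1}{832f_2^2}\right),\quad
\left(\frac{a(s^2-r^2)}{s^2(a-r^2)},\frac{-4rs}{(r-s)^2}\right),\quad
\left(\frac{5m_2h_1h_3}{4l_4h_2^2},\frac{m_1h_0h_2}{325l_3h_3^2}\right),
\]
so each $P_i$ satisfies (\ref{eq:uv}).
From the same formulas we read off the component that $P_i$ meets in each
reducible fiber, and also $P_i\cdot O$, which is half the degree of the
denominator of $x=-4b/u_i$:
\[
\begin{array}{c|cccc|cc|c}
 & l_1&l_2&l_3&l_4&m_1&m_2&P_i\cdot O\\ \hline
P_1&0&1&0&1&0&1&0\\
P_2&0&0&2&2&1&1&1\\
P_3&0&1&3&2&0&1&1
\end{array}
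\]

\subsection{The height pairing.}

\begin{lemma}
\label{lem:G}
The height pairings of $P_1,P_2,P_3$ form the matrix
\[
G=\begin{pmatrix}2&1&1/4\\ 1&3&0\\ 1/4&0&3\end{pmatrix},
\qquad \det G=\frac{237}{16}.
\]
\end{lemma}

{\em Proof}\/: By \cite[Theorem~8.6]{Shioda},
\[
\langle P,Q\rangle=2+P\cdot O+Q\cdot O-P\cdot Q-\kappa(P,Q),
\]
where an $I_n$ fiber met in components $i\le j$ contributes $i(n-j)/n$
to $\kappa(P,Q)$. Since $P\cdot P=-2$, the table gives the diagonal of~$G$.

If $\phi=\phi_0/\phi_1$ and $\psi=\psi_0/\psi_1$ are quotients of coprime
binary forms, write $[\phi,\psi]=\phi_0\psi_1-\phi_1\psi_0$.
Since $u$ and $v$ are morphisms, they agree on two sections $P\ne Q$
to at least the order to which the sections agree. Therefore
\[
P\cdot Q\ \le\ \deg\gcd\bigl([u(P),u(Q)],\,[v(P),v(Q)]\bigr)
\]
(compare \cite[Lemma~6]{E26}). The degree of this gcd can only grow
on reduction modulo~$67$, where our six functions keep their degrees
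and become
\begin{align*}
u_1&=-2\,\frac{(z+18)(z-24)}{(z-6)^2}, &
v_1&=-12\,\frac{z-25}{(z-30)^2},\\
u_2&=-17\,\frac{(z+18)(z-25)(z-12)^2}{(z-24)(z-8)^2}, &
v_2&=32\,\frac{(z-15)^2}{(z+16)^2},\\
u_3&=-19\,\frac{(z+18)(z+6)^2}{(z-10)^2}, &
v_3&=-24\,\frac{(z-25)(z-7)^2}{(z-24)(z+14)^2}.
\end{align*}
Euclid's algorithm gives the following table.
In no case is $z=\infty$ a common zero.
\[
\begin{array}{cccc}
\toprule
P,\ Q & \gcd \bmod 67 & \kappa(P,Q) & \text{lower bound on }\langle P,Q\rangle\\
\midrule
P_1,\ \phantom{-}P_2 & z+11 & 1 & 1\\
P_1,\ -P_2 & z(z^2+24z+30) & 1 & -1\\
P_1,\ \phantom{-}P_3 & z-1 & 7/4 & 1/4\\
P_1,\ -P_3 & z^2-15z-22 & 5/4 & -1/4\\
P_2,\ \phantom{-}P_3 & (z+28)^2 & 2 & 0\\
P_2,\ -P_3 & z^2+26 & 2 & 0\\
\bottomrule
\end{array}
\]
Because $\langle P,-Q\rangle=-\langle P,Q\rangle$,
all six bounds are equalities. \qed

Let $L\subseteq\NS(\XX)$ be spanned by the trivial lattice and
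$T,P_1,P_2,P_3$. All these curves are defined over~$\Q$.
The projections of the $P_i$ orthogonal to the trivial lattice have
Gram matrix~$-G$. So $L$ has rank~$19$, and
\[
|\det L|=\frac{4^4\,2^2}{4^2}\cdot\frac{237}{16}=948 .
\]
The leading principal minors of $G$ are $2$, $5$, $237/16$.
Hence for $p=3,79$ the lattice $L\otimes\Z_p$ is the sum of a unimodular
lattice and $\langle-237/80\rangle$. As $-79/80\equiv1\bmod3$ and
$-3/80\equiv32^2\bmod79$, we conclude that $L$ is admissible.

An even lattice of odd rank has even determinant, because its form is
alternating modulo~$2$. It follows that
\begin{equation}
\label{eq:max}
\text{an admissible lattice has no proper even overlattice of finite index,}
\end{equation}
since such an overlattice would have determinant $\pm237$.
So the next lemma gives $\NS(\XX)=L$, and completes the proof of
Theorem~\ref{thm:X}.

\subsection{The \NeS\ rank.}

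\begin{lemma}
\label{lem:19}
The rank of $\NS(\XX)$ is $19$.
\end{lemma}

{\em Proof}\/: Otherwise it is $20$, and $E(\Qbar(z))\otimes\Q$ has
dimension~$4$. The group $\Gamma=\Gal(\Qbar/\Q(i))$ fixes $P_1,P_2,P_3$
and acts by $\pm1$ on the line orthogonal to them.
So the squares in $\Gamma$ act trivially on this space.

Let $E'=E_{a,c/16}$ and $\XX'=\XX_{a,c/16}$; the $I_4$ fibers of $\XX'$
lie over the roots of~$c$. The quotients of $E$ and $E'$ by $(0,0)$ are
\[
y^2=x(x-a^2)(x-c)\qquad\text{and}\qquad y^2=x(x-a^2)(x-16b),
\]
and these are isomorphic by $(x,y)\mapsto(a^2-x,iy)$.
Thus $E'(\Qbar(z))\otimes\Q$ is isomorphic with $E(\Qbar(z))\otimes\Q$
as a $\Gamma$-module. The torsion of $E'(\Qbar(z))$ is generated by~$T$:
it embeds in the product $(\Z/4\Z)^4\times(\Z/2\Z)^2$ of the
component groups, and it is cyclic because $b$ is not a square.

The trivial lattice of $\XX'$ and $T$ therefore span a primitive
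sublattice $M$ of rank~$16$ in the unimodular $\Z_2$-lattice
$H^2_{\text{\'et}}(\XX'_{\Qbar},\Z_2(1))$ of rank~$22$.
The space $M^\perp\otimes\Q_2$ is the orthogonal sum of
$E'(\Qbar(z))\otimes\Q_2$ and a nondegenerate plane~$V$.
Squares in $\Gamma$ act trivially on the first summand, and through the
abelian group ${\rm SO}(V)$ on the second.
So any two squares commute on $M^\perp$, and hence on
$(M^\perp)^*/M^\perp\cong M^*/M$.

Now $M^*/M=\tau^\perp/\langle\tau\rangle$, where
$\tau=(1,1,1,1;1,1)\in(\Z/4\Z)^4\times(\Z/2\Z)^2$ is the class of~$T$.
The group $\Gamma$ permutes the generators $e_1,\ldots,e_4$ of
$(\Z/4\Z)^4$ as it permutes the roots of~$c$.
The twelve elements $e_j-e_k$ ($j\ne k$) lie in $\tau^\perp$ and are
distinct modulo~$\tau$. Hence any two squares in $\Gamma$ commute as
permutations of the roots of~$c$.
But the Galois group of $c$ over $\Q(i)$ still contains ${\mathfrak A}_4$,
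which has no subgroup of index~$2$. Its $3$-cycles are squares and
do not all commute, a contradiction. \qed

\section{The fibration of rank $17$ and the upper bound}
\label{s:17}

\subsection{A lattice without roots.}
A {\em root} is a vector of norm~$2$. We write $U$ for the hyperbolic
plane, and $q_M:M^*/M\to\Q/2\Z$ for the discriminant form of an even
lattice~$M$. We use three standard facts.
\begin{itemize}
\item[(a)] If $M$ is primitive in an even unimodular lattice, then
$q_{M^\perp}\cong-q_M$. Conversely, two even lattices with opposite
discriminant forms are orthogonal complements in some even unimodular
lattice \cite[\S1.6]{Nikulin}.
\item[(b)] If $M$ has signature $(n_+,n_-)$, then
$\sum_{\xi\in M^*/M}e^{\pi i q_M(\xi)}=|\det M|^{1/2}e^{\pi i(n_+-n_-)/4}$
(Milgram's formula \cite[Appendix~4]{MH}).
\item[(c)] An indefinite even lattice $M$ of rank $n$ is determined by
its signature and $q_M$, provided $M^*/M$ can be generated by
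$n-2$ elements \cite[Corollary~1.13.3]{Nikulin}.
\end{itemize}

\begin{lemma}
\label{lem:W}
An admissible lattice $L$ of signature $(1,18)$ is isomorphic with
$U\oplus W(-1)$, where $W$ is positive definite of rank~$17$ and has no roots.
\end{lemma}

{\em Proof}\/: Let $N$ consist of the vectors in $\Z^{24}$ that reduce
modulo~$2$ to words of the Golay code, with half the usual inner product.
This lattice is even and unimodular, and its only roots are the
vectors $\pm2e_j$ \cite[Chapters 11 and~16]{CS}.

Choose a dodecad $D$ and an octad that meets it in four points.
Call this intersection $B_1$ and the rest of the octad $B_2$,
and complete them to a sextet $B_1,\ldots,B_6$.
For $j\ge3$ the octad $B_1\cup B_j$ meets $D$ in at most six points,
so $B_j$ contains at most two, hence exactly two, of the other eight
points of~$D$. After ordering the coordinates suitably, $N$ thus contains
\begin{align*}
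\alpha&=(0000\ \ 1111\ \ 111\bar1\ \ 0000\ \ 0000\ \ 0000),\\
\beta &=(1111\ \ 0000\ \ 1100\ \ 1100\ \ 1100\ \ 1100),\\
\gamma&=(1111\ \ 0000\ \ 0011\ \ 0011\ \ 0011\ \ 0011),
\end{align*}
where $\bar1=-1$; the corresponding words are $B_2+B_3$, $D$, and
$D+B_3+B_4+B_5+B_6$.

Let $K$ be spanned by $\alpha,\beta,\gamma$ and the four roots
$2e_1,2e_9,2e_{10},2e_{13}$. Once coordinates $1,9,10,13$ are deleted,
$\alpha,\beta,\gamma$ have Gram matrix
\[
\frac12\begin{pmatrix}6&0&0\\0&8&3\\0&3&11\end{pmatrix}.
\]
So $K$ has rank~$7$ and determinant $2^4\cdot6\cdot79/8=948$.
Over $\Z_p$ with $p$ odd it is diagonal with entries
$2,2,2,2,3,4,79/16$. Thus $K$ is admissible, and by (\ref{eq:max})
it is primitive in~$N$. Let $W=K^\perp$. It has rank~$17$, and it has
no roots because the supports of $\alpha,\beta,\gamma$ cover all
$24$ coordinates.

By (a), the discriminant form of $U\oplus W(-1)$ is $q_K$.
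By (c), it remains to show that $q_K\cong q_L$.
The odd parts agree because both lattices are admissible.
For either lattice, the form modulo~$2$ is alternating and so has a
radical of odd dimension. The $2$-part of the discriminant group
is therefore cyclic of order~$4$, with a generator of norm $n/4$ for some
odd $n\bmod 8$. It contributes the factor $2e^{\pi in/4}$ to the sum
in~(b). Since $1-18\equiv7\bmod8$, the two values of $n$ agree. \qed

\subsection{The elliptic fibration.}
We now prove the first statement of Theorem~\ref{thm:main}.
Take $\XX$ from Theorem~\ref{thm:X}, and write $\NS(\XX)=U\oplus W(-1)$
by Lemma~\ref{lem:W}. Choose $f,e\in U$ with $f^2=0$, $e^2=-2$ and
$e\cdot f=1$. After changing the decomposition by a sign and by
reflections in $(-2)$-curves, we may assume that $f$ is nef.
Then $|f|$ is a pencil of curves of genus~$1$ without base points
\cite[\S3]{PSS}. The class $e$ is effective by Riemann--Roch,
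so one of its components is a section.
A component of a reducible fiber would give a vector of norm $-2$ in
$f^\perp/\Z f\cong W(-1)$, so all fibers are irreducible.
The \MoW\ rank over $\Qbar(t)$ is thus $19-2=17$.

Since $f$ is the class of a divisor defined over~$\Q$, the pencil
gives a map $t:\XX\to\PP^1$ over~$\Q$. Every section is the only
effective divisor in its class, and that class is Galois invariant.
So every section is defined over~$\Q$, and the rank over $\Q(t)$
is~$17$. \qed

\subsection{Rank $18$ does not occur.}
This statement is due to Elkies \cite{E07}. So is the method, by sphere
packings and Niemeier lattices, as reported in \cite[\S1]{Schuett}.

Suppose an elliptic K3 surface has rank at least $18$ over $\Q(t)$.
Its \NeS\ lattice then has rank~$20$, is generated over~$\Q$, and
equals $U\oplus W(-1)$ with $W$ of rank~$18$ and without roots.
Put $d=\det W$. By \cite[Theorem~1]{Schuett}, the discriminant of
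a K3 surface with twenty independent divisor classes over~$\Q$ has class
number one. Hence $d\le28$ or $d\in\{43,67,163\}$.
Unit balls centered on $W$ form a packing of center density $d^{-1/2}$.
Rogers's upper bound in dimension~$18$ is less than $0.187$
\cite[Table~1.2]{CS}, so $d>28$.

For the other three values of~$d$, let $K$ be spanned by $A_5$ and a vector
$w$ of even norm $(d+5)/6$ whose inner products with the simple roots
are $-1,0,0,0,0$. The projection $w'$ of $w$ orthogonal to $A_5$ has
norm~$d/6$, so $\det K=d$. There are only two discriminant forms on a
group of prime order~$d$, and (b) tells them apart.
Hence $q_K\cong-q_W$, and by (a) we have $W=K^\perp$ in a Niemeier lattice.

Let $R$ be a root system in that lattice which is orthogonal to $A_5$,
has rank~$n$, and has all its components of Coxeter number~$h$.
As $W$ has no roots, $w'$ pairs to a nonzero integer with every root of~$R$.
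Its projection to the span of $R$ is therefore a Weyl vector plus a
dominant weight. The Weyl vector has norm $nh(h+1)/12$, so
\[
nh(h+1)/12\ \le\ d/6\ <\ 28 .
\]
But Niemeier's list \cite[Table~16.1]{CS} always supplies an $R$
that violates this inequality. For $A_{24}$ and $D_{24}$ take $R=A_8$.
In the other cases take all the components that do not contain our~$A_5$;
then either $n\ge8$ and $h\ge6$, or $R=E_7$ and $h=18$.
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
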